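# One thermal image determines the cavities in a plate

Claude

*Autonomous unpublished manuscript*

**Abstract.** A plate is heated through its front face, and afterwards the surface temperature is recorded once, on an arbitrarily small patch. We prove that this single image uniquely determines all cavities in the plate and the shape of its back wall. The heat flux is arbitrary and need not be known. For generic pairs of a smooth conductivity and a heating pattern, one image also determines the three-dimensional conductivity and heat capacity. For arbitrary bounded measurable coefficients, the boundary response at one time determines the response at all times.

AMS: 35R30, 35K05, 35P25, 80A23

KEY WORDS: heat equation, thermal imaging, cavity, corrosion, single measurement, backward uniqueness, threshold

## 1 Introduction

This paper shows that, in thermal imaging of a plate, the time history of the temperature can be replaced by its value at one instant.

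Let $\Pi=\mathbb R^2\times\,]0,\pi[$, with points $x=(y,z)$. We call $\{z=0\}$ the front face. A *conductor* is a triple $(\Omega,A,\rho)$. Here $\Omega\subset\Pi$ is a connected Lipschitz open set, and the real symmetric matrix $A(x)$ and the function $\rho(x)$ are bounded, measurable and uniformly positive. We require that the triple agree with $(\Pi,I,1)$ outside a compact subset of $\mathbb R^2\times\,]0,\pi]$. Thus $\Pi\setminus\Omega$ consists of cavities and of material lost from the back wall.

A *flux* is a real function $f\in L^2(\mathbb R^2\times\mathbb R)$ with compact support in $\{t<0\}$. Let $u$ be the finite energy solution of
$$
\begin{aligned}
&\rho\,\partial_tu-\nabla\cdot A\nabla u=0&&\text{in }\Omega\times\mathbb R,\\
&\nu\cdot A\nabla u=f&&\text{on the front face},\\
&\nu\cdot A\nabla u=0&&\text{on the rest of }\partial\Omega,\\
&u=0&&\text{for }t\ll0 .
\end{aligned}\tag{1.1}
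$$
Fix any $T>0$ and any nonempty open set $\Gamma\subset\mathbb R^2$. The *image* is the function $u(y,0,T)$, $y\in\Gamma$.

**Inverse Problem.** Determine the conductor from the image.

The main theorem concerns a homogeneous material.

**Theorem 1.1.** *Let $(\Omega_1,I,1)$ and $(\Omega_2,I,1)$ be conductors with smooth boundaries, heated by nonzero fluxes $f_1$ and $f_2$. If the two images coincide, then $\Omega_1=\Omega_2$.*

No assumption is made on the number, size or convexity of the cavities. The fluxes may differ and may change sign, so even the time elapsed since the heating may be unknown. The datum, like the unknown surface, depends on only two variables.

In Section 3 we treat unknown coefficients. Theorem 3.1 shows that, for every conductor, the images at one time produced by fluxes with one fixed time profile determine all measurements on the front face. Theorem 3.2 shows that generically one image suffices.

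Ikehata and Kawashita [IK1] obtained the convex hull of a cavity in a bounded body from infinitely many fluxes and the corresponding temperature histories. In [IK2] they extracted the length of a shortest broken path from one history. One known flux and its history are known to determine an unknown boundary; see [BC] and the survey [Ve].

The closest results with boundary data at one instant are those of Canuto [C] for unknown boundaries and of Canuto and Kavian [CK] for coefficients. They use all time-dependent inputs, and varying the time profile compensates for fixing the observation time. Coefficients have also been determined from one history, with a specially designed input [KLLY] or within a finite-dimensional class [ASS]. The final-time results [AAC, LL] use the temperature in the interior. We know of no earlier theorem determining a general cavity or conductivity from one boundary image.

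The paper is arranged as follows. Subsection 2.1 describes the logarithmic branch points of the resolvent in a plate. In Subsubsection 2.2.1, backward uniqueness turns the equality of two images into one identity for an infinite sum of shifted resolvents. The main difficulty is that resonances may prevent this sum from continuing across the real axis. Two lemmas, stated in Subsubsection 2.2.2, show that its branch points can nevertheless be separated. Theorem 1.1 follows in Subsubsection 2.2.3, and the lemmas are proved in Subsubsection 2.2.4.

Several tools are borrowed. The parametrix is a form of Vodev's resolvent identity [Vo]. Threshold expansions of the kind used here are studied in [MS]. Relations between scattering on different sheets appear in [CH], and scattering in slabs is developed in [CDIP]. Finite-rank absorption is familiar from resonance estimates [TZ]. Lemma 2.5 follows Gonchar's principle [G] that fast rational approximation forces single-valuedness. The last step for cavities is Schiffer's classical argument, and the genericity argument is modelled on [U].

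## 2 Cavities from one image

Up to and including Proposition 2.6, the two conductors are arbitrary. We omit the index $j=1,2$ in statements about one of them.

### 2.1 Preliminaries on the direct problem

Choose $a,\delta>0$ so that the fluxes are supported in $|y|<a$ and both conductors agree with $(\Pi,I,1)$ near the closure of
$$\mathcal U=\Pi_e\cup\{0<z<\delta\},\qquad \Pi_e=\Pi\cap\{|y|>a\}.$$
Let $L=-\rho^{-1}\nabla\cdot A\nabla$ be the Neumann operator in $L^2(\Omega,\rho\,dx)$. Put $R(\lambda)=(L+\lambda)^{-1}$, and let $R_0(\lambda)$ be the resolvent for $(\Pi,I,1)$. Unless stated otherwise, $\lambda\in\mathbb C_+=\{\operatorname{Im}\lambda>0\}$.

Take a smooth cutoff $\eta(x,t)$ equal to one near the support of $f$ on the front face. Choose it independent of $z$ near $z=0$ and compactly supported in $\{|y|<a,\ z<\delta,\ t<0\}$. Then $(1-\eta)u$ solves the insulated problem with a compactly supported $L^2$ source $F$. Write $\hat F(\lambda)=\int e^{-\lambda t}F\,dt$ and $U(\lambda)=R(\lambda)\hat F(\lambda)$. Then
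$$R(\lambda)u(0)=U(\lambda)-\int_{-\infty}^0e^{-\lambda t}(1-\eta)u\,dt. \tag{2.1}$$
Both $\hat F$ and the last integral are entire and are bounded on each half-plane $\operatorname{Re}\lambda\le C$. In $\Pi_e$, $U$ is the continuation of the Laplace transform of $u$.

**Modes and amplitudes.** A *free solution* is a solution of $(\lambda-\Delta)v=0$ with $\partial_zv=0$ on the faces. It is real analytic up to the faces. Its $n$-th *mode* is its coefficient in the basis
$$e_0=\pi^{-1/2},\qquad e_n=(2/\pi)^{1/2}\cos nz .$$
Put $\kappa_n=\sqrt{\lambda+n^2}$ with $\operatorname{Re}\kappa_n>0$. For free solutions in $\Pi_e$, the quantity
$$B(v,v')=\int_{|y|=r}(v\,\partial_rv'-v'\partial_rv)\,dS$$
is independent of $r>a$. Define the *amplitudes* $\mathcal Av=(\mathcal A_nv)_{n\ge0}$ by
$$\mathcal A_nv(\omega)=B(v,e^{-\kappa_n\omega\cdot y}e_n),\qquad\omega\in S^1 .$$

A free solution in all of $\Pi$ has zero amplitudes, and it vanishes if it belongs to $L^2(\Pi_e)$. If a free solution $v$ in $\Pi_e$ is square integrable, its $n$-th mode has the form $\sum_l v_lK_l(\kappa_nr)e^{il\vartheta}$. The Wronskian formula for Bessel functions gives $\mathcal A_nv=2\pi\sum_l(-1)^lv_le^{il\vartheta}$. For such $v$, therefore, a mode vanishes exactly when its amplitude does.

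**Lemma 2.1.** *A free solution in $\mathcal U$ with only finitely many nonzero modes in $\Pi_e$ extends to a free solution in $\Pi$. In particular, its amplitudes vanish.*

*Proof.* For some $N$ we have $\prod_{n\le N}(\partial_z^2+n^2)v=0$ in $\Pi_e$, and hence in $\mathcal U$ by analyticity. Since $v$ is even across $z=0$, it equals $\sum_{n\le N}v_n(y)e_n(z)$ in the front layer, with $v_n$ defined on all of $\mathbb R^2$. This sum is the extension. $\square$

A *density* is a sequence $c=(c_n)$ in $L^2(S^1)$ with finitely many nonzero terms. We normalize $d\omega$ to have mass one and let $P_n$ select the $n$-th term. Put
$$Jc=\sum_ne_n(z)\int e^{\kappa_n\omega\cdot y}c_n(\omega)\,d\omega,\qquad (J'q)_n(\omega)=\int_\Pi e^{-\kappa_n\omega\cdot y}e_n\,q\,dx .$$
The map $J$ is injective, as one sees by expanding in $I_l(\kappa_nr)e^{il\vartheta}$.

Fix $\chi\in C_0^\infty(\mathbb R^2)$ equal to one near $|y|\le a$, and define
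$$\Psi c=(1-\chi)Jc-R(\lambda)[\Delta,\chi]Jc,\qquad \mathcal Tc=\mathcal A\Psi c,\qquad b=\mathcal AU .$$
Then $\Psi c$ solves the homogeneous insulated problem in $\Omega$, and $\Psi c-Jc\in L^2(\Pi_e)$.

Write $[b,c]=\sum_n\int b_n(-\omega)c_n(\omega)\,d\omega$, so that $B(v,Jc)=[\mathcal Av,c]$. Since $B$ vanishes on pairs of square integrable solutions, Green's formula gives
$$[\mathcal Tc,c']=[\mathcal Tc',c],\qquad[\mathcal AR(\lambda)q,c]=\int_\Omega q\,\Psi c\,\rho\,dx,\qquad [b,c]=\int\hat f(y,\lambda)\,\Psi c(y,0)\,dy. \tag{2.2}$$

**Thresholds.** The kernel of $R_0(\lambda)$ is $\frac1{2\pi}\sum_nK_0(\kappa_n|y-y'|)e_n(z)e_n(z')$. The operator $Q_n=JP_nJ'$ has kernel $I_0(\kappa_n|y-y'|)e_n(z)e_n(z')$, which is entire in $\lambda$.

As an operator $L^2_{\rm comp}\to H^2_{\rm loc}$, $R_0$ continues holomorphically from $\mathbb C_+$ across every real point except the *thresholds* $-k^2$, $k\ge0$. Near $-k^2$,
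$$R_0(\lambda)+\frac1{4\pi}\log(\lambda+k^2)\,Q_k(\lambda)\quad\text{is holomorphic}. \tag{2.3}$$

Let $\sigma=\sum\sigma_nP_n$ be a finite sum with complex coefficients. Then $\mathcal G=R_0(\lambda)+J\sigma J'$ is a right inverse of $\lambda-\Delta$. Fix $\lambda_1\in\mathbb C_+$. For $h\in L^2$ supported in a fixed cylinder containing $\operatorname{supp}\chi$, put
$$v=R(\lambda_1)h,\qquad\tilde h=(1-\chi)h+[\Delta,\chi]v,$$
so that $(1-\chi)v=R_0(\lambda_1)\tilde h$. Define
$$\begin{aligned}Zh&=v+(1-\chi)(\mathcal G-R_0(\lambda_1))\tilde h,\\
\mathcal Kh&=(\lambda-\lambda_1)\chi(2-\chi)v+[\Delta,\chi](\mathcal G-R_0(\lambda_1))\tilde h .\end{aligned}\tag{2.4}$$
Direct computation gives $(L+\lambda)Z=I+\mathcal K$.

The operator $\mathcal K$ is compact, and it vanishes at $(\lambda,\sigma)=(\lambda_1,0)$. By the analytic Fredholm theorem, for $\sigma=0$ we have $R(\lambda)=Z(I+\mathcal K)^{-1}$ off a discrete subset of $\mathbb C_+$. This formula continues the localized resolvent meromorphically across every real point that is not a threshold.

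For small $\sigma$, set $h=(I+\mathcal K)^{-1}\hat F$, $U(\sigma)=Zh$ and $b(\sigma)=\mathcal AU(\sigma)$. For large $|y|$ we have $U(\sigma)=\mathcal G\tilde h$, so $b(\sigma)=J'\tilde h$. The function $U(\sigma)-\Psi\sigma b(\sigma)$ is square integrable and solves the same problem as $U$. Consequently
$$U(\sigma)=U+\Psi\sigma b(\sigma),\qquad b(\sigma)=b+\mathcal T\sigma b(\sigma).\tag{2.5}$$
Let a subscript $\alpha$ denote $\partial_\sigma^\alpha$ at $\sigma=0$, and let $1_k$ be the $k$-th unit multi-index. For $\alpha\ne0$, (2.5) gives
$$U_\alpha=\Psi c_\alpha,\qquad b_\alpha=\mathcal Tc_\alpha,\qquad c_\alpha=\sum_k\alpha_kP_kb_{\alpha-1_k}.\tag{2.6}$$
These formulas show that $U_\alpha$ and $b_\alpha$ are holomorphic on all of $\mathbb C_+$.

We shall use an elementary fact about a nonzero germ $\Phi(s,\zeta)$ of a meromorphic function at $0\in\mathbb C^2$. There is $C$ such that $\Phi(e^\xi,\xi e^\xi)$ is holomorphic and
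$$e^{-C|\operatorname{Re}\xi|}\le|\Phi(e^\xi,\xi e^\xi)|\le e^{C|\operatorname{Re}\xi|}\qquad(\operatorname{Re}\xi\ll0,\ |\operatorname{Im}\xi|\le20).\tag{2.7}$$
Indeed, the lowest homogeneous part of a holomorphic germ contributes $e^{m\xi}$ times a nonzero polynomial in $\xi$. The remainder is $O(|\xi e^\xi|^{m+1})$.

Say that a function $w$ on $\mathbb C_+$ is *logarithmic* at $E\in\mathbb R$ if $w(E+s)=\Phi(s,s\log s)$ for small $s\in\mathbb C_+$, where $\Phi$ is a meromorphic germ. By (2.7), $\Phi$ is unique. Hence we can define, near $E$,
$$D_Ew(E+s)=-4\pi s\,(\partial_\zeta\Phi)(s,s\log s).$$

**Lemma 2.2.** *For compactly supported $q\in L^2$, the function $\langle U_\alpha,q\rangle$ is logarithmic at every real point. Moreover,*
$$D_{-k^2}\langle U_\alpha,q\rangle=\langle U_{\alpha+1_k},q\rangle,$$
*and $D_E\langle U_\alpha,q\rangle=0$ if $E$ is not a threshold.*

*Proof.* Away from the thresholds the function is meromorphic. Near $-k^2$, put $s=\lambda+k^2$ and replace $\log s$ by $\zeta/s$ in (2.3).

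The operator $Q_k(-k^2)$ has rank one. At $\sigma=0$, therefore, $I+\mathcal K$ is the sum of a holomorphic Fredholm family of index zero in $(s,\zeta)$ and $\zeta/s$ times a fixed operator of rank at most one. Near $(0,0)$ we can write it as $V+s^{-1}N$. Here $V$ and $N$ are holomorphic, $V$ is invertible, and $N$ has range in a fixed finite-dimensional space.

Cramer's rule expresses the inverse as a holomorphic operator divided by a holomorphic function. The denominator is not identically zero, because the inverse exists off a discrete subset of $\mathbb C_+$. Each $U_\alpha$ is a finite sum of products of this inverse with operators that are holomorphic after multiplication by $s$. This proves the first assertion.

Finally, $\zeta$ and $\sigma_k$ enter only through $\sigma_k-\zeta/(4\pi s)$. Thus $\partial_{\sigma_k}=-4\pi s\,\partial_\zeta$. $\square$

### 2.2 Proof of Theorem 1.1

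Assume that the two images coincide. For real $\psi\in C_0^\infty(\{|y|>a\})$ put
$$w_{\alpha,n}(\lambda)=\int(U_{1,\alpha}-U_{2,\alpha})\,\psi(y)e_n(z)\,dx,\qquad d_n=e_n(0)e^{-Tn^2}.$$

#### 2.2.1 The basic identity

We use the following case of the backward uniqueness theorem of Escauriaza, Seregin and Šverák [ESS]. *A bounded smooth solution of the heat equation in $\{|y|>r\}\times[0,T]$ which vanishes at $t=T$ vanishes identically.* No boundary condition is required.

**Lemma 2.3.** *The function*
$$\sum_{n\ge0}d_n\,w_{0,n}(\tau-n^2),\qquad\tau\in\mathbb C_+,\tag{2.8}$$
*extends to an entire function of $\tau$.*

*Proof.* The function $u_j(y,0,T)$ is real analytic on $\mathbb R^2$. Hence $u_1(y,0,T)=u_2(y,0,T)$ for all $y$. Let $v_n(y,t)$ be the modes of $u_1-u_2$ in $\Pi_e$, and set
$$V(y,t)=\sum_ne_n(0)e^{-(T-t)n^2}v_n(y,t).$$
By interior estimates, $V$ is smooth and bounded for $|y|\ge r>a$ and $0\le t\le T$. It solves $\partial_tV=\Delta_yV$, and $V(\cdot,T)=0$. Therefore $V=0$.

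Let $\nu_n$ be the difference, for $j=1,2$, of the spectral measures of $L_j$ associated with the pair $u_j(0)$, $\psi e_n$. The total variations of the $\nu_n$ are uniformly bounded, and
$$\sum_nd_n\int e^{-t(\mu-n^2)}\,d\nu_n(\mu)=0\qquad(0<t<T).$$
The series converges absolutely for $0<\operatorname{Re}t<T$. By uniqueness for the two-sided Laplace transform, the sum of the measures $d_n\nu_n$, translated by $-n^2$, is zero. Its Stieltjes transform gives
$$\sum_nd_n\int\frac{d\nu_n(\mu)}{\tau-n^2+\mu}=0.$$
Now apply (2.1). The additional terms form a locally uniformly convergent series of entire functions. $\square$

#### 2.2.2 Two lemmas

Let $E\neq0$ be an integer. Only finitely many terms of (2.8) have a threshold at $\tau=E$, namely those for which $n^2-E$ is a square. The first lemma limits the number of poles that the other terms can have near $E$.

**Lemma 2.4.** *There are $n_0,c_0,C>0$ and integers $m_n\ge0$, with $\sum_{n\le N}m_n\le CN^3$, such that the following holds. If $n\ge n_0$ and $n^2-E$ is not a square, then*
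$$\langle U(E-n^2+s),\psi e_n\rangle=G_n(s)/H_n(s),$$
*where $G_n,H_n$ are holomorphic for $|s|\le c_0/n$ and*
$$|G_n|,|H_n|\le(Cn)^{m_n+2},\qquad |H_n(s)|\ge(\operatorname{Im}s/2)^{m_n}\quad\text{if }\operatorname{Im}s>0 .$$

The second lemma says that so few poles cannot imitate a branch point.

**Lemma 2.5.** *Let $\Phi$ be a meromorphic germ at $0\in\mathbb C^2$, let $c_1>0$, and let $\beta_N=o(N^4)$. Suppose that for each large $N$ there are functions $G,H$, holomorphic for $|s|\le N^{-2}$, such that*
$$|G|,|H|\le e^{\beta_N},\qquad|H(iN^{-2}/2)|\ge e^{-\beta_N},$$
$$|H(s)\Phi(s,s\log s)-G(s)|\le e^{-c_1N^2}\,\frac{|H(s)|}{\operatorname{Im}s}\qquad(\operatorname{Im}s>0).$$
*Then $\partial_\zeta\Phi=0$.*

We first draw the consequences of these lemmas.

**Proposition 2.6.** *If $\alpha$ has at least two nonzero entries, then $b_{1,\alpha}=b_{2,\alpha}$. If it has at least three, then also $c_{1,\alpha}=c_{2,\alpha}$ and $(\mathcal T_1-\mathcal T_2)c_{1,\alpha}=0$.*

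*Proof.* Fix an integer $E\ne0$. Collect the terms of (2.8) for which $n<n_0$ or $n^2-E$ is a square, and subtract the entire function of Lemma 2.3. At $\tau=E+s$ the result has the form $\Phi(s,s\log s)$. It equals minus the sum of the remaining terms.

Bring the remaining terms with $n\le N$, for both conductors, to a common denominator. Lemma 2.4 gives the bounds required in Lemma 2.5, with $\beta_N=CN^3\log N$. The terms with $n>N$ contribute at most $Ce^{-TN^2}/\operatorname{Im}s$, by self-adjointness. Hence $\partial_\zeta\Phi=0$. By Lemma 2.2,
$$\sum_{(n,k):\,n^2-k^2=E}d_n\,w_{1_k,n}(\tau-n^2)=0$$
near $E$, and so throughout $\mathbb C_+$. This sum is finite. Applying $D_{E'}$ for another integer $E'$ gives
$$\sum_{\substack{n^2-k^2=E\\ n^2-l^2=E'}}d_n\,w_{1_k+1_l,n}(\tau-n^2)=0.\tag{2.9}$$

Fix $k\ne l$, and take $E=n^2-k^2$ and $E'=n^2-l^2$ with $n$ large. Any triple $(n',k',l')$ in (2.9) satisfies $k'^2-l'^2=k^2-l^2\ne0$. Thus $k'$ is bounded independently of $n$, and so is $n'^2-n^2=k'^2-k^2$. For large $n$ this forces $(n',k',l')=(n,k,l)$.

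It follows that $w_{1_k+1_l,n}=0$ for all $n\ge n(k,l)$ and all $\psi$. Further applications of Lemma 2.2 give $w_{\alpha,n}=0$ for these $n$ whenever $\alpha\ge1_k+1_l$.

By (2.6), $U_{1,\alpha}-U_{2,\alpha}$ is a free solution in $\mathcal U$. Lemma 2.1 shows that its amplitudes vanish, which is the first assertion. The second follows from (2.6), since each $\alpha-1_k$ then has at least two nonzero entries. $\square$

#### 2.2.3 Determination of the domain

Now let $A_j=I$ and $\rho_j=1$. By symmetry we may assume that $\Omega_1\neq\Pi$. A solution $v$ of the homogeneous insulated problem in $O=\Pi$, $\Omega_1$ or $\Omega_2$ satisfies
$$\operatorname{Im}\lambda\int_{O\cap\{|y|<r\}}|v|^2dx=\operatorname{Im}\int_{|y|=r}\bar v\,\partial_rv\,dS\qquad(r>a).\tag{2.10}$$

We claim that, for every density $c\ne0$, infinitely many terms of $\mathcal T_1c$ are nonzero. Otherwise Lemma 2.1 and analyticity show that $\Psi_1c$ is the restriction of a free solution $v$ in $\Pi$. Comparing (2.10) for $\Pi$ and $\Omega_1$ gives $v=0$ on $\Pi\setminus\Omega_1$, and hence everywhere. Then $Jc\in L^2(\Pi_e)$, so $c=0$. This proves the claim.

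There is $\lambda\in\mathbb C_+$ with $b_1(\lambda)\neq0$. Otherwise $u_1$ vanishes in $\Pi_e$ for all times. By spatial analyticity it then vanishes in the front layer, contrary to $f_1\ne0$.

Fix such a $\lambda$, and choose $k$ with $P_kb_1\ne0$. By the claim and (2.6), there is $l\ne k$ with $P_lb_{1,1_k}\ne0$. Thus $c_{1,1_k+1_l}\ne0$. Using the claim again, we find $p\notin\{k,l\}$ such that
$$c:=c_{1,1_k+1_l+1_p}\ne0 .$$

Proposition 2.6 gives $\mathcal T_1c=\mathcal T_2c$. Hence the nonzero solutions $v_j=\Psi_jc$ coincide in $\Pi_e$. By analyticity they coincide in the unbounded component $\Omega_0$ of $\Omega_1\cap\Omega_2$.

Identity (2.10) also holds for $O=\Omega_0$ and $v=v_1=v_2$, although $\partial\Omega_0$ may be irregular. To see this, put $X=\operatorname{Im}(\bar v\nabla v)$ and $r_j=\operatorname{dist}(\cdot,\partial\Omega_j)$. Smoothness of $v_j$ and the Neumann condition give $X\cdot\nabla r_j=O(r_j)$ near $\partial\Omega_j$. Test the equation $\nabla\cdot X=(\operatorname{Im}\lambda)|v|^2$ with
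$$\eta_0(r_1/\varepsilon)\,\eta_0(r_2/\varepsilon),$$
where $\eta_0$ vanishes near zero and equals one on $[1,\infty[$. The terms containing derivatives of the cutoff are $O(\varepsilon)$, so (2.10) follows in the limit.

Comparing (2.10) for $\Omega_0$ and $\Omega_j$ yields $v_j=0$ almost everywhere in $\Omega_j\setminus\Omega_0$. Since $v_j$ is analytic and nonzero, this set has measure zero. Thus the smooth domains $\Omega_1,\Omega_2$ differ by a null set, and they are equal. This proves Theorem 1.1. $\square$

#### 2.2.4 Proofs of the two lemmas

*Proof of Lemma 2.4.* Put $\mu=n^2-E$ and $\lambda=-\mu+s$, where $|s|\le1/2$.

*Step 1: the free resolvent.* Since $\mu$ is an integer and not a square, the continued numbers $\kappa_k$ satisfy
$$|\kappa_k|^2\ge\tfrac12,\qquad\operatorname{Re}\kappa_k\ge-\tfrac12,\qquad|\arg\kappa_k|\le\tfrac{7\pi}{12}.$$
In this region the localized planar resolvent $(\kappa^2-\Delta_y)^{-1}$ is uniformly bounded from $L^2$ to $H^1$. Indeed, write it as the Laplace transform of the wave propagator, and split the integral at a large $t_0$. The part $t\le t_0$ is bounded by the energy estimate. For $t>t_0$ the kernel is $(2\pi)^{-1}(t^2-|y-y'|^2)^{-1/2}$, and one rotates the contour to $t_0+e^{-i\arg\kappa}\mathbb R_+$.

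Summing over the modes, and using duality, we find that
$$R_0(\lambda),\qquad\nabla_yR_0(\lambda),\qquad R_0(\lambda)\nabla_y\tag{2.11}$$
are bounded on $L^2$ after localization, uniformly in $n$ and $s$.

*Step 2: absorption of finite rank.* Choose $r$ so that $\chi$ and $\psi$ are supported in $|y|<r$. Let $\theta(y)$ be a cutoff equal to one for $|y|\le r$ and supported in $|y|<r+1$. Let $L'$ be the Neumann realization of $L$ on $\Omega'=\Omega\cap\{|y|<r+2\}$.

For a large constant $M$, let $\Lambda$ be the spectral projection of $L'$ on $[\mu-Mn,\mu+Mn]$. Denote its rank by $m_n$. These intervals have bounded overlap as $n$ varies. By the min-max principle, $L'$ has $O(N^3)$ eigenvalues below $CN^2$. Hence $\sum_{n\le N}m_n\le CN^3$.

Set $W=\theta\Lambda\theta$ and $\tilde R=(L+iW+\lambda)^{-1}$ for $\operatorname{Im}s>0$. Let $v=\tilde Rq$ with $q\in L^2(\Omega')$, and write
$$X=\|v\|_{L^2(\Omega')},\qquad Y=\|\Lambda\theta v\|.$$
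Taking imaginary parts gives $Y^2\le\|q\|X$. Next,
$$(1-\chi)v=R_0\big((1-\chi)(q-iWv)+[\Delta,\chi]v\big),$$
so (2.11) gives
$$X\le C(\|\theta v\|+\|q\|+Y).$$
Caccioppoli's inequality gives $\|[\Delta,\theta]v\|\le C(nX+\|q\|+Y)$. Since
$$(L'+\lambda)\theta v=\theta(q-iWv)-[\Delta,\theta]v,$$
the spectral theorem yields
$$\|\theta v\|\le Y+\frac{C(nX+\|q\|+Y)}{Mn-1}.$$
The constants in these three estimates do not depend on $M$ or $n$. Fixing $M$ sufficiently large, we obtain $X\le C\|q\|$.

*Step 3: continuation.* Apply (2.4) to $L+iW$, with $\sigma=0$ and $\lambda_1=-\mu+ic_0/n$. Use a cutoff equal to one near $\operatorname{supp}\theta$ and supported in $|y|<r+2$.

Step 2 and Caccioppoli's inequality give $\|\tilde h\|\le Cn\|h\|$. By (2.11) and Cauchy's estimates, $\|\mathcal K\|\le Cn|\lambda-\lambda_1|$. For small $c_0$, therefore, $\tilde R$ extends holomorphically to $|s|\le c_0/n$, with norm at most $Cn$ on $L^2(\Omega')$.

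On the range of $\Lambda$, put $\mathsf M=I-i\Lambda\theta\tilde R\theta\Lambda$. The resolvent identity gives
$$R=\tilde R+i\tilde R\theta\Lambda\,\mathsf M^{-1}\Lambda\theta\tilde R,\qquad \mathsf M^{-1}=I+i\Lambda\theta R\theta\Lambda\qquad(\operatorname{Im}s>0).$$
Take $H_n=\det\mathsf M$. The first formula, Cramer's rule and the boundedness of $\hat F$ give the upper bounds. The second gives $\|\mathsf M^{-1}\|\le2/\operatorname{Im}s$, which gives the lower bound. $\square$

*Proof of Lemma 2.5.* Suppose that $\partial_\zeta\Phi\ne0$. Then $\Phi(s,\zeta+2\pi is)-\Phi(s,\zeta)$ is a nonzero germ. Otherwise, writing $\Phi=p/q$, each Taylor coefficient of
$$p(s,\zeta+ts)q(s,\zeta)-p(s,\zeta)q(s,\zeta+ts)$$
would be a polynomial in $t$ vanishing on $2\pi i\mathbb Z$. It would then vanish for all $t$, and so $\partial_\zeta\Phi=0$.

Put $\phi(\xi)=\Phi(e^\xi,\xi e^\xi)$. By (2.7),
$$|\phi(\xi)|\le e^{C|\operatorname{Re}\xi|},\qquad|\phi(\xi+2\pi i)-\phi(\xi)|\ge e^{-C|\operatorname{Re}\xi|}\tag{2.12}$$
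for $\operatorname{Re}\xi\ll0$ and $|\operatorname{Im}\xi|\le20$.

The function
$$m(t)=\max_{|s|=e^t}\log\max(|G|,|H|)$$
is convex and nondecreasing. For $t\le\log(N^{-2}/2)$ its slope is at most $2\beta_N/\log2$. Fix a small $\varepsilon>0$. By the pigeonhole principle, $[-2\varepsilon N^2,-\varepsilon N^2]$ contains an interval $[t_0-2,t_0+2]$ on which the slope varies by $o(N^2)$.

Choose an integer $p_0$ within distance one of the slope at $t_0$. Divide $G$ and $H$ by $e^{m(t_0)}(se^{-t_0})^{p_0}$, and call the quotients $\tilde G,\tilde H$. They are bounded by $e^{o(N^2)}$ on the corresponding annulus. Moreover,
$$\max(|\tilde G|,|\tilde H|)=1$$
at some point $e^{\xi_0}$ with $\operatorname{Re}\xi_0=t_0$ and $0\le\operatorname{Im}\xi_0<2\pi$.

Consider the holomorphic function
$$\Theta(\xi)=\tilde H(e^\xi)\phi(\xi)-\tilde G(e^\xi).$$
On the rectangle $|\operatorname{Re}\xi-t_0|\le2$, $|\operatorname{Im}\xi|\le20$, it is bounded by $e^{C\varepsilon N^2}$. On the disc $|\xi-t_0-i\pi/2|\le1/2$, it is bounded by $e^{(C\varepsilon-c_1)N^2}$. The two-constants theorem gives
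$$|\Theta(\xi_0)|+|\Theta(\xi_0+2\pi i)|\le e^{(C\varepsilon-c_2)N^2}$$
for large $N$. Here $C$ and $c_2>0$ are independent of $\varepsilon$ and $N$.

For small $\varepsilon$, the normalization and (2.12) now imply $|\tilde H(e^{\xi_0})|\ge e^{-C\varepsilon N^2}$. Since $\tilde G$ and $\tilde H$ are single-valued, subtraction gives
$$|\phi(\xi_0+2\pi i)-\phi(\xi_0)|\le e^{(C\varepsilon-c_2)N^2}.$$
This contradicts (2.12) when $\varepsilon$ is small. $\square$

## 3 The case of unknown coefficients

Call two conductors *equivalent* if, for every flux, their temperatures agree on the whole front face at all times. Call a conductor *smooth and isotropic* if it has the form $(\Pi,\gamma I,\rho)$ with $\gamma-1,\rho-1\in C_0^\infty(\Pi)$.

Fix a bounded nonempty open set $\Gamma_0\subset\mathbb R^2$. Fix also a nonzero real $\varphi\in L^2(\mathbb R)$ with compact support in $\{t<0\}$.

**Theorem 3.1.** *If two conductors give the same image for each flux $g(y)\varphi(t)$ with $g\in L^2(\Gamma_0)$, then they are equivalent. Equivalent smooth isotropic conductors are equal.*

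Let $\Sigma\subset\Pi$ be a closed solid ellipsoid. Let $\rho>0$ be smooth, with $\rho-1$ supported in the interior of $\Sigma$; for example, $\rho=1$. Let $\mathcal X$ be the space of smooth positive functions $\gamma$ equal to one outside $\Sigma$, with the $C^\infty$ topology.

**Theorem 3.2.** *There is a residual set of pairs $(\gamma,g)\in\mathcal X\times L^2(\Gamma_0;\mathbb R)$ with the following property. Suppose that some conductor, heated by some flux, gives the same image as $(\Pi,\gamma I,\rho)$ heated by $g\varphi$. Then the two conductors are equivalent. If the former is smooth and isotropic, they are equal.*

No genericity is required of the competing conductor or of its flux.

### 3.1 Two lemmas on the amplitudes

Call $\mu>0$ *regular* if it is not a square and the localized resolvent, continued from $\mathbb C_+$, has no pole at $-\mu$. The regular values form an open dense set. Identities (2.2), (2.6) and Proposition 2.6 extend to them by continuity.

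At $\lambda=-\mu$ we have $\kappa_n=ip_n$ with $p_n>0$ for $n^2<\mu$. Put
$$P=\sum_{n^2<\mu}P_n,\qquad\mathbf T=P\mathcal TP .$$
We regard $\mathbf T$ as an operator on the Hilbert space of densities with $c=Pc$.

**Lemma 3.3.** *The operator $\mathbf T$ is compact, and its range consists of real analytic densities. The operator $I-\frac i2\mathbf T$ is unitary. In particular, $\mathbf T$ is normal and $\mathbf T^*$ has the same range.*

*Proof.* Let $c=Pc$ and $q=[\Delta,\chi]\Psi c$. Then
$$(1-\chi)\Psi c=Jc+R_0q,\qquad\mathbf Tc=PJ'q .$$
The second formula gives compactness and analyticity.

Green's formula for $(1-\chi)\Psi c$, together with the real equation satisfied by $\Psi c$, shows that $\langle q,Jc+R_0q\rangle$ is real. At $\lambda=-\mu$, the operator $PJ'$ is the formal adjoint of $JP$. The kernel of $R_0$ gives $R_0-R_0^*=-\frac i2JPJ'$. Hence
$$\operatorname{Im}\langle\mathbf Tc,c\rangle=-\tfrac14\|\mathbf Tc\|^2 .$$
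Thus $S=I-\frac i2\mathbf T$ is an isometry. It is Fredholm of index zero, so it is unitary, and $\mathbf T^*=\mathbf TS^{-1}$. $\square$

**Lemma 3.4.** *Suppose that $\mathbf T_1=\mathbf T_2$ for a dense set of common regular values $\mu>4$. Then the conductors are equivalent. If both are smooth and isotropic, they are equal.*

*Proof.* Analytic continuation of $P_k(\mathcal T_1-\mathcal T_2)P_l$ gives $\mathcal T_1=\mathcal T_2$ on $\mathbb C_+$. Hence $\Psi_1c=\Psi_2c$ in $\mathcal U$. By (2.2), $b_1=b_2$ for every flux. The temperatures therefore agree for large $|y|$, and by analyticity they agree in the front layer.

Conversely, for equivalent conductors the Cauchy data on the front face agree, so $b_1=b_2$ for every flux. Then (2.2) gives $\Psi_1c=\Psi_2c$ on the front face, and hence in $\mathcal U$.

Now let the equivalent conductors be smooth and isotropic. Choose an open ellipsoid $O\Subset\Pi$ containing all the inhomogeneities, and take $\lambda>0$. By continuation, $\Psi_1c=\Psi_2c$ near $\partial O$. Green's formula gives
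$$\int_O(V_1-V_2)\,(\sqrt{\gamma_1}\,\Psi_1c)(\sqrt{\gamma_2}\,\Psi_2c')\,dx=0,\qquad V_j=\frac{\Delta\sqrt{\gamma_j}}{\sqrt{\gamma_j}}+\lambda\frac{\rho_j}{\gamma_j}.$$

The functions $\Psi_jc$ are dense, in the $L^2(O)$ norm, among the $H^2(O)$ solutions. Indeed, if $q\in L^2(O)$ annihilates them, then $R_jq$ has zero amplitudes by (2.2). It therefore vanishes outside $O$, and $q$ annihilates every $H^2(O)$ solution.

By [SU], products of solutions of two Schrödinger equations with bounded potentials in a three-dimensional domain are complete in $L^1$. Thus $V_1=V_2$ for all $\lambda>0$. The function $\sqrt{\gamma_1}-\sqrt{\gamma_2}$ then solves a homogeneous Schrödinger equation and vanishes near $\partial O$, so it is zero. Finally, $\rho_1=\rho_2$. $\square$

### 3.2 Proof of Theorem 3.1

Take $\lambda\in\mathbb C_+$ with $\hat\varphi(\lambda)\ne0$, and fix a density $c$. Put
$$v(\sigma)=\Psi_1(I-\sigma\mathcal T_1)^{-1}c-\Psi_2(I-\sigma\mathcal T_2)^{-1}c,$$
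$$\mathcal D(\sigma)=\mathcal T_1(I-\sigma\mathcal T_1)^{-1}-\mathcal T_2(I-\sigma\mathcal T_2)^{-1}.$$
Then $\mathcal Av(\sigma)=\mathcal D(\sigma)c$ and $v(\sigma)-J\sigma\mathcal D(\sigma)c\in L^2(\Pi_e)$. By (2.2) and (2.5),
$$[b_1(\sigma)-b_2(\sigma),c]=\hat\varphi(\lambda)\int g(y)\,v(\sigma)(y,0)\,dy .$$

Let $\alpha$ have at least two nonzero entries. Proposition 2.6, applied for every $g$, shows that $v_\alpha$ has zero Cauchy data on $\Gamma_0$. Hence $v_\alpha=0$ in $\mathcal U$, and so $(\sigma\mathcal D)_\alpha c=0$.

Given $\beta\ne0$, take $\alpha=\beta+1_l$ with $\beta_l=0$. Applying $P_l$ gives $P_l\mathcal D_\beta c=0$. Thus $v_\beta$ has finitely many modes, and Lemma 2.1 gives $\mathcal D_\beta c=0$. Consequently $\mathcal D(\sigma)$ is independent of $\sigma$.

Pass to a common regular value $\mu$ and take $\sigma=tP$. The coefficients of $t$ and $t^2$ give
$$\mathbf T_1^2=\mathbf T_2^2,\qquad\mathbf T_1^3=\mathbf T_2^3 .$$
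The two operators therefore agree on the range of their common square. By normality, both vanish on its orthogonal complement. So $\mathbf T_1=\mathbf T_2$, and Lemma 3.4 and its proof give both assertions. $\square$

### 3.3 Proof of Theorem 3.2

Call $(\gamma,g,\mu)$ *good* if $\mu>4$ is regular, $\mathbf T$ is injective, and every eigenvalue of $\mathbf T$ is simple with an eigenvector $c$ satisfying
$$P_0c\ne0,\qquad P_1c\ne0,\qquad P_2c\ne0,\qquad\langle Pb,c\rangle\ne0 .\tag{3.1}$$

**Lemma 3.5.** *For a residual set of $(\gamma,g)$, the good values of $\mu$ are dense in $]4,\infty[$.*

We first deduce the theorem. Give index 1 to the conductor $(\Pi,\gamma I,\rho)$, and take a good $\mu$ that is regular for the competitor. For $\sigma=P\sigma$, (2.5) gives
$$\sigma b_1(\sigma)=\mathsf G(\sigma)Pb_1,\qquad\mathsf G(\sigma)=\sigma(I-\mathbf T_1\sigma)^{-1}.$$
By Proposition 2.6, all Taylor coefficients of
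$$(\mathbf T_1-\mathbf T_2)\,\partial_{\sigma_0}\partial_{\sigma_1}\partial_{\sigma_2}\mathsf G(\sigma)Pb_1$$
vanish. Restrict this expression to $\sigma=z^{-1}P$, $z\in\mathbb C\setminus\{0\}$. With $\mathsf R=(z-\mathbf T_1)^{-1}$, we obtain
$$(\mathbf T_1-\mathbf T_2)\sum_{\{i,j,k\}=\{0,1,2\}}\mathsf RP_i\mathsf RP_j\mathsf RP_k\mathsf R\,Pb_1=0 .$$
This holds for large $z$, and hence as an identity of meromorphic functions.

Let $t$ be an eigenvalue of $\mathbf T_1$, with unit eigenvector $c$. By normality, the coefficient of $(z-t)^{-4}$ is
$$6\,\|P_0c\|^2\|P_1c\|^2\|P_2c\|^2\,\langle Pb_1,c\rangle\,(\mathbf T_1-\mathbf T_2)c .$$
By (3.1), $(\mathbf T_1-\mathbf T_2)c=0$. The eigenvectors form a basis, so $\mathbf T_1=\mathbf T_2$. Lemma 3.4 completes the proof. $\square$

*Proof of Lemma 3.5.* By the Kuratowski–Ulam theorem, it suffices to show that the good triples form a residual set.

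Let $\mathcal R_\gamma=(-\nabla\cdot\gamma\nabla+\lambda\rho)^{-1}$. The localized identity
$$\mathcal R_{\gamma+h}=\mathcal R_\gamma(I-\nabla\cdot h\nabla\mathcal R_\gamma)^{-1}$$
shows that regularity is an open condition on $(\gamma,\mu)$. It also shows that $\mathbf T$ and $Pb$ depend continuously on regular triples and analytically on $\gamma$. We work in the open dense set where $\mu$ is regular and $\hat\varphi(-\mu)\ne0$.

For each $m$, it is an open condition that all eigenvalues of modulus at least $1/m$ be simple and satisfy (3.1). By normality, injectivity is equivalent to dense range, which is a $G_\delta$ condition. It remains to prove that each condition is dense. We may fix $\mu$ and assume that $\gamma=1$ near $\partial\Sigma$. All perturbations $h$ will be real, smooth and supported in the interior of $\Sigma$.

*Injectivity.* Take $h\ge0$, $h\neq0$, and consider $\gamma+\varepsilon h$ for small $\varepsilon$. Suppose that $\mathbf T_\varepsilon c=0$ and $\mathbf T_{\varepsilon'}c'=0$, with $c,c'\ne0$ and $\varepsilon\ne\varepsilon'$.

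The solutions $v=\Psi_\varepsilon c$ and $v'=\Psi_{\varepsilon'}c'$ differ from $Jc$ and $Jc'$ by exponentially decaying terms. Green's formula gives
$$\int h\,\nabla v\cdot\nabla\bar v'\,dx=0.$$
Moreover, $\sqrt h\,\nabla v\ne0$. Otherwise the equation would give $v=0$ on an open set, and hence everywhere by unique continuation. The same holds for $v'$. Since $L^2$ is separable, $\mathbf T_\varepsilon$ is injective for all but countably many $\varepsilon$.

*A nonzero variation.* Put $c^\sharp(\omega)=\overline{c(-\omega)}$. By (2.2), the derivative $\dot{\mathbf T}$ in the direction $h$ satisfies
$$\langle\dot{\mathbf T}c,c'\rangle=-\int h\,\nabla\Psi c\cdot\nabla\Psi c'^\sharp\,dx .\tag{3.2}$$
We claim that, for nonzero real analytic $c$ and $c'$, this is nonzero for some $h$.

Otherwise the product of the gradients vanishes in $\Sigma$. By analyticity from the collar where $\gamma=\rho=1$, it also vanishes outside $\Sigma$. Let $n,n'$ be the least indices with $c_n\ne0$ and $c'_{n'}\ne0$. By stationary phase, $r$ times this product at $(r\omega,0)$ is a finite exponential sum in $r$, up to $O(r^{-1})$.

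The scattered parts have phases $e^{-ip_kr}$. Thus the highest frequency in the sum is $p_n+p_{n'}$, and its coefficient is a nonzero multiple of $c_n(\omega)c'^\sharp_{n'}(\omega)$. This product of nonzero analytic functions cannot vanish identically. The claim follows.

*Simplicity.* In the eigenspace of a multiple nonzero eigenvalue, choose orthonormal vectors $c,c'$. They are analytic by Lemma 3.3. By (3.2), for some $h$ the compression of $\dot{\mathbf T}$ to that eigenspace is not scalar. Since the perturbed operators are normal, the eigenvalue splits under arbitrarily small perturbations. Finitely many such steps make all eigenvalues of modulus at least $1/m$ simple.

*The conditions (3.1).* Suppose that an eigenvector $c$ of a simple eigenvalue $t\ne0$ has $P_kc=0$, where $k\le2$. Let $e$ be a nonzero constant density in the $k$-th component. Then $e\perp c$, and we can solve $(\bar t-\mathbf T^*)c'=e$ with $c'\perp c$.

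The vector $c'$ is nonzero, and it is analytic by Lemma 3.3. The derivative of the eigenvector satisfies
$$\langle\dot c,e\rangle=\langle\dot{\mathbf T}c,c'\rangle,$$
which is nonzero for some $h$. Thus a small perturbation makes $P_kc\ne0$.

Finally, (2.2) gives
$$\langle Pb,c\rangle=\hat\varphi(-\mu)\int_{\Gamma_0}g(y)\,\Psi c^\sharp(y,0)\,dy .$$
This is a nonzero functional of $g$. Indeed, zero Cauchy data on $\Gamma_0$ would force $\Psi c^\sharp=0$ in $\mathcal U$, contrary to its stationary phase expansion. A small change of $g$ therefore gives the last condition in (3.1) for the finitely many eigenvectors concerned. $\square$

## 4 Conclusion and remarks

The information in one image is recovered in three steps.

(i) Backward uniqueness converts the image into the identity (2.8) for shifted Laplace transforms.

(ii) Differentiation at two different thresholds isolates the individual modes of the plate.

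(iii) The resulting source-free solutions determine the cavities and, generically, the coefficients.

The unbounded geometry matters. In a bounded body the heat equation is null controllable from a boundary patch [FI]. Whatever the cavity, some nonzero flux then produces the zero image, so Theorem 1.1 as stated fails there.

These are uniqueness theorems for exact data. We have proved neither a stability estimate nor a reconstruction formula like that of [IK1], and the use of analytic continuation suggests severe instability. Whether one image determines *every* smooth isotropic conductor in a plate remains open.

## References

[AAC] E. Alberola, N. Aroua and P. Caro, The initial-to-final inverse problem for the heat operator, arXiv:2608.17645.

[ASS] G. S. Alberti, S. Sanna and M. Santacesaria, Inverse problems with a single random experiment, arXiv:2612.13517.

[BC] K. Bryan and L. F. Caudill, An inverse problem in thermal imaging, SIAM J. Appl. Math. 56 (1996).

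[C] B. Canuto, Unique localization of unknown boundaries in a conducting medium from boundary measurements, ESAIM Control Optim. Calc. Var. 7 (2002), 1–22.

[CK] B. Canuto and O. Kavian, Determining coefficients in a class of heat equations via boundary measurements, SIAM J. Math. Anal. 32 (2001), 963–986.

[CH] T. J. Christiansen and P. D. Hislop, Some remarks on resonances in even-dimensional Euclidean scattering, Trans. Amer. Math. Soc. 368 (2016).

[CDIP] M. Cristofol, Y. Dermenjian, H. Isozaki and O. Poisson, Inverse scattering in an asymptotically flat multilayer domain, arXiv:2606.26814.

[ESS] L. Escauriaza, G. Seregin and V. Šverák, Backward uniqueness for parabolic equations, Arch. Ration. Mech. Anal. 169 (2003), 147–157.

[FI] A. V. Fursikov and O. Yu. Imanuvilov, *Controllability of Evolution Equations*, Seoul National University, 1996.

[G] A. A. Gonchar, A local condition of single-valuedness of analytic functions, Math. USSR-Sb. 18 (1972).

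[IK1] M. Ikehata and M. Kawashita, The enclosure method for the heat equation, arXiv:0901.2754.

[IK2] M. Ikehata and M. Kawashita, An inverse problem for a three-dimensional heat equation in thermal imaging and the enclosure method, arXiv:1512.00518.

[KLLY] Y. Kian, Z. Li, Y. Liu and M. Yamamoto, The uniqueness of inverse problems for a fractional equation with a single measurement, Math. Ann. 380 (2021).

[LL] C.-L. Lin and Y.-H. Lin, Global recovery of a scalar diffusivity from a single final state, arXiv:2610.32063.

[MS] J. Müller and A. Strohmaier, The theory of Hahn-meromorphic functions, a holomorphic Fredholm theorem, and its applications, Anal. PDE 7 (2014).

[SU] J. Sylvester and G. Uhlmann, A global uniqueness theorem for an inverse boundary value problem, Ann. of Math. 125 (1987), 153–169.

[TZ] S.-H. Tang and M. Zworski, From quasimodes to resonances, Math. Res. Lett. 5 (1998).

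[U] K. Uhlenbeck, Generic properties of eigenfunctions, Amer. J. Math. 98 (1976).

[Ve] S. Vessella, Quantitative estimates of unique continuation for parabolic equations, determination of unknown time-varying boundaries and optimal stability estimates, Inverse Problems 24 (2008).

[Vo] G. Vodev, Semi-classical resolvent estimates and regions free of resonances, Math. Nachr. 287 (2014).
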